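# The Relaxation Rate of Shocks in the Asymmetric Simple Exclusion Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the one-dimensional asymmetric simple exclusion process (ASEP) with jump rates $p>q=1-p$, a shock between densities $\rho_-<\rho_+$ has a stationary structure when viewed from a second class particle. Derrida, Lebowitz and Speer wrote the stationary measure as a matrix product and found the rate $\kappa$ at which its profile decays in space. We find the rate at which this measure is approached in time. Start from the two-sided Bernoulli measure, or from any modification of it on finitely many sites. The law seen from the second class particle then converges to the matrix product measure in total variation on the whole lattice, with error $O(t^2e^{-\gamma t})$, where
$$\gamma=(p-q)(\rho_+-\rho_-)\tanh(\kappa/4).$$
The exponent is exact for all $1/2<p\le1$ and all $0<\rho_-<\rho_+<1$. We also express the time-dependent profile through the law of an annihilating pair of second class particles. This shows that, from the Bernoulli measure, the density at each site moves monotonically in time, and that the stationary profile never crosses its asymptotic value.

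## 1. Introduction

This paper concerns the time which a shock needs to acquire its microscopic structure. On the macroscopic scale a shock is a discontinuity in the solution of a conservation law, and that law gives only its velocity. On the scale of the particles it is a layer of finite width, with its own density profile and correlations. Suppose that two homogeneous states are placed side by side. Does the layer between them settle into a definite form? If so, how quickly, and is the time required related to the width of the layer?

We answer these questions for the ASEP on $\mathbb Z$ [1]. Particles jump to an empty neighbouring site at rate $p$ to the right and at rate $q=1-p<p$ to the left. The macroscopic density obeys the inviscid Burgers equation [2, 3], which has a travelling shock for each pair of densities $\rho_-<\rho_+$. The shock may be located by a second class particle. If 0, 1 and 2 denote a hole, a particle and the second class particle, the exchanges
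$$10\to01,\qquad 12\to21,\qquad 20\to02$$
occur at rate $p$ and their reverses at rate $q$.

The static structure is well understood. Ferrari, Kipnis and Saada [4] and Ferrari [5] showed that the shock stays sharp and that the second class particle follows it. Its fluctuations were found in [6]. The stationary measure seen from this particle was obtained in [7] for $p=1$, and by Derrida, Lebowitz and Speer [8] for all $p>1/2$. The latter paper also gives the spatial decay rate of the profile, which changes its analytic form at a critical asymmetry.

Much less is known about the dynamics of the layer. Belitsky and Schütz [9] and Balázs, Farkas, Kovács and Rákos [10] found that, on a countable family of curves in parameter space, the shock consists of finitely many elementary shocks which move as interacting random walkers. Bufetov and Dordzhiev [11] recently gave a formula for the law of the position of the second class particle for arbitrary initial data. Relaxation rates have been computed by Bethe ansatz for the finite system with open boundaries [12], and stationary shocks of the stochastic Burgers equation are studied in [13]. We know of no earlier determination of the rate at which the structure of an ASEP shock forms for general parameters.

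In the present paper we obtain this rate and show that it is a simple function of the static decay rate of [8]. The precise statement is in Section 2. In Section 3 we derive an exact equation for the evolution of the product measure, which reduces the problem to the lifetime of a pair of second class particles.

Section 4 gives two identities for the height function, which are verified in Appendix A. They are used in Sections 5 and 6 to bound the tail of the lifetime from above and from below. Appendix B identifies the limiting measure with the matrix product of [8].

Throughout, $0<\rho_-<\rho_+<1$, and $C$ denotes a constant depending only on $p$ and $\rho_\pm$. We use the parameters of [8],
$$x=\frac qp,\qquad a=\rho_+(1-\rho_-),\qquad b=\rho_-(1-\rho_+),\qquad x^*=\frac ba,$$
together with $\Delta=\rho_+-\rho_-=a-b$ and
$$c=pb-qa=pa\,(x^*-x).\tag{1.1}$$

## 2. The expression for the relaxation rate

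Let $\tau_n$, $n\ne0$, be the occupation numbers seen from the second class particle, and let $S_t$ be the semigroup of this process. A *word* is a finite string $\omega$ of symbols 0, 1, 2 with exactly one 2. Continue $\omega$ by independent occupation numbers, of density $\rho_-$ to its left and $\rho_+$ to its right. We write $[\omega]$ for the law of the resulting configuration seen from the 2. In particular $\nu=[2]$ is the two-sided Bernoulli measure.

We write $\mu$ for the matrix product measure of [8] and put $\mu_t=\nu S_t$. Averages in these measures are denoted by $\langle\cdot\rangle$ and $\langle\cdot\rangle_t$. The total variation distance is $\|\mu-\mu'\|=\sup_B|\mu(B)-\mu'(B)|$, where $B$ ranges over all events on the infinite lattice.

Define
$$\sigma=\max\{x,\sqrt{b/a}\},\qquad \theta=e^{-\kappa}=1-a-b+a\sigma+\frac b\sigma.\tag{2.1}$$
By Section 6 of [8], for $x\neq x^*$ the difference $\langle\tau_n\rangle-\rho_+$ decays as $e^{-\kappa n}$, up to a power of $n$. For $x=x^*$ one has $\mu=\nu$. Our result is that the corresponding rate in time is
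$$\gamma=(p-q)\,\Delta\,\frac{1-\sqrt\theta}{1+\sqrt\theta}=(p-q)(\rho_+-\rho_-)\tanh\frac\kappa4.\tag{2.2}$$

**Theorem.** *Let $0\le x<1$ and $0<\rho_-<\rho_+<1$.*

*(i) For every word $\omega$ there is a constant $C_\omega$ such that*
$$\|[\omega]S_t-\mu\|\le C_\omega(1+t)^2e^{-\gamma t}.\tag{2.3}$$
*Every initial law which is absolutely continuous with respect to $\nu$ converges to $\mu$ in total variation.*

*(ii) The exponent is exact. If $x\ne x^*$, each of the quantities*
$$\|\mu_t-\mu\|,\qquad |\langle\tau_{\pm1}\rangle_t-\langle\tau_{\pm1}\rangle|,\qquad \sum_{n\ne0}|\langle\tau_n\rangle_t-\langle\tau_n\rangle|$$
*equals $e^{-\gamma t+o(t)}$. For every $x$, including $x^*$, so does the maximum of $\|[\omega]S_t-\mu\|$ over the four words of length two.*

*(iii) Let $f$ be a bounded measurable function, increasing in the $\tau_n$ with $n>0$ and decreasing in those with $n<0$. Then $\langle f\rangle_t$ is nondecreasing in $t$ if $x<x^*$ and nonincreasing if $x>x^*$. For every $n\ge1$, $\langle\tau_n\rangle-\rho_+$ has the sign of $x^*-x$.*

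The last assertion was observed numerically in [8], where it was derived for large $n$.

As in the static problem there are two cases.

**Case I: $x>\sqrt{b/a}$.** Here $\theta=1-a-b+ax+b/x$. In the weakly asymmetric limit $\gamma\simeq(p-q)^2\Delta^2/2$, so the relaxation time scales as the square of the width $1/\kappa$.

**Case II: $x\le\sqrt{b/a}$.** Here $\theta=1-(\sqrt a-\sqrt b)^2$, and the asymmetry enters $\gamma$ only through the factor $p-q$. For a weak shock near density $\rho$ one finds $\gamma\simeq(p-q)\Delta^3/[16\rho(1-\rho)]$, so the relaxation time scales as the $3/2$ power of the width.

## 3. The evolution of the product measure

All processes will be constructed from the same clocks. Each bond carries independent Poisson clocks of rates $p$ and $q$. Rank the symbols in the order $1>2>0$. A ring of the first clock puts the higher of the two symbols of the bond on the right, and a ring of the second puts it on the left.

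Place second class particles at sites 0 and 1, with independent occupation numbers of density $\rho_-$ to their left and $\rho_+$ to their right. Call their positions $Y_t<Z_t$. Let $T$ be the first time that a clock rings on a bond whose two ends they occupy, and put
$$g_n(t)=\mathbb P(T>t,\ Z_t-Y_t=n),\qquad n\ge1 .$$
Since $p+q=1$, the density of $T$ is $g_1$. We will prove in Sections 5 and 6 that
$$\mathbb P(T>t)\le C(1+t)^2e^{-\gamma t},\qquad \liminf_{t\to\infty}\frac1t\log\mathbb P(T>t)\ge-\gamma.\tag{3.1}$$
In this section we deduce the theorem from (3.1).

Suppose that we write two symbols $i,j\in\{0,1,2\}$ at $Y_t$ and $Z_t$. Up to time $T$ this substitution commutes with the dynamics, since on each bond that rings it preserves the weak order of the symbols. At time $T$ the two symbols are sorted. Thus the systems started with $ij$ and with $ji$ coincide from time $T$ on.

We now compute the action on $\nu$ of the generator $\mathcal L$ of $S_t$. Extend the bracket linearly in each letter, and let $\mathbf e_\pm$ be the mixture of the letters 1 and 0 with weights $\rho_\pm$ and $1-\rho_\pm$. Then
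$$[\mathbf e_-\omega]=[\omega]=[\omega\,\mathbf e_+].\tag{3.2}$$
Put $j_\pm=(p-q)\rho_\pm(1-\rho_\pm)$ and $\chi_i=\nu(\cdot\,|\,\tau_i=1)-\nu(\cdot\,|\,\tau_i=0)$. A bond $(i,i+1)$ not touching the origin contributes $j_\pm(\chi_{i+1}-\chi_i)$ to $\nu\mathcal L$, with the sign $\pm$ of its side. On a local function these terms telescope. Adding the two bonds at the origin gives
$$\begin{aligned}\nu\mathcal L={}&-j_+([21]-[20])+j_-([12]-[02])\\&+(p\rho_--q\rho_+)([21]-[12])+\big(p(1-\rho_+)-q(1-\rho_-)\big)([02]-[20]).\end{aligned}$$
Comparison of the four coefficients shows that this equals
$$c\,\big([21]-[12]+[02]-[20]\big)+(p-q)(1-\rho_+-\rho_-)\big([\mathbf e_-2]-[2\,\mathbf e_+]\big).$$
The last term vanishes by (3.2). For $c=0$ we recover the stationarity of $\nu$ found in [8]; see also [9, 10].

The local functions form a core for $\mathcal L$, so $d\mu_t/dt=c\,([21]-[12]+[02]-[20])S_t$. Let $f^{ij}_t$ be the value of $f$ on the configuration with $i$ at $Y_t$ and $j$ at $Z_t$, seen from its 2. The terms cancel in pairs after time $T$, and we obtain
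$$\langle f\rangle_t=\langle f\rangle_0+c\int_0^t\mathbb E\big[(f^{21}_r-f^{20}_r)+(f^{02}_r-f^{12}_r);\ T>r\big]\,dr.\tag{3.3}$$
Both sides are finite signed measures applied to $f$, so (3.3) extends from local to bounded measurable $f$. For $f=\tau_{\pm n}$ it reads
$$\langle\tau_{\pm n}\rangle_t=\rho_\pm\pm c\int_0^tg_n(r)\,dr,\qquad n\ge1.\tag{3.4}$$
By (3.1) and (3.3), $\mu_t$ converges in total variation to a stationary measure $\mu_\infty$, and
$$\|\mu_t-\mu_\infty\|\le2|c|\int_t^\infty\mathbb P(T>r)\,dr.\tag{3.5}$$

To treat other initial words we use the following bound. Take two strings of $n$ zeros and ones which differ by one exchange of neighbours, and continue both by the same Bernoulli configurations of densities $\rho_\mp$ on the left and right. Then
$$\mathbb P(\text{the two systems differ at time }t)\le\Lambda^n\,\mathbb P(T>t),\qquad \Lambda=\frac1{\min\{\rho_-,1-\rho_+\}}.\tag{3.6}$$
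Indeed, translate the exchanged bond to $(0,1)$. The law of the other sites then has density at most $\Lambda^n$ with respect to the law used to define $T$.

Now let $\omega,\omega'$ be words of length $n$ which differ by one exchange of neighbours. A configuration is determined by its two images under $2\mapsto0$ and $2\mapsto1$, each of which evolves as an ASEP. Hence (3.6) gives
$$\|[\omega]S_t-[\omega']S_t\|\le2\Lambda^n\,\mathbb P(T>t).$$
Write $\approx$ for equality modulo finite linear combinations of such differences $[\omega]-[\omega']$. By (3.2),
$$[\omega\,\mathbf e_-]\approx[\mathbf e_-\omega]=[\omega]=[\omega\,\mathbf e_+].$$
Since $\rho_-\ne\rho_+$, each of the letters 0 and 1 is an affine combination of $\mathbf e_-$ and $\mathbf e_+$. Therefore $[\omega0]\approx[\omega1]\approx[\omega]$. Moving the 2 to the front and deleting the other letters one at a time, we get $[\omega]\approx\nu$ for every word.

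With (3.1) and (3.5) this proves (2.3), with $\mu_\infty$ in place of $\mu$. Mixtures of the $[\omega]$ are dense in total variation among the laws absolutely continuous with respect to $\nu$, so all such laws converge to $\mu_\infty$. The measure $\mu$ is stationary [8], and we show in Appendix B that it is absolutely continuous with respect to $\nu$. Thus $\mu_\infty=\mu$, and (i) is proved.

Equations (3.4) and (3.5) now give
$$|c|\,\mathbb P(T>t)=|\langle\tau_{\pm1}\rangle_t-\langle\tau_{\pm1}\rangle|\le\|\mu_t-\mu\|\le2|c|\int_t^\infty\mathbb P(T>r)\,dr=\sum_{n\ne0}|\langle\tau_n\rangle_t-\langle\tau_n\rangle|,$$
which proves the first part of (ii).

For the second part, the calculation leading to (3.4) shows that $([21]-[12]+[02]-[20])S_t$ gives $\tau_1$ the value $g_1(t)$. One of the four words therefore has $\|[\omega]S_t-\mu\|\ge g_1(t)/4$. An adjacent pair stays in place if its three bonds do not ring, so $g_1(t)\ge e^{-3(t-r)}g_1(r)$ for $r\le t$. Averaging over $(1-\varepsilon)t\le r\le t$, we find
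$$g_1(t)\ge\frac{e^{-3\varepsilon t}}{\varepsilon t}\,\mathbb P\big((1-\varepsilon)t<T\le t\big).$$
By (3.1), and since $\varepsilon$ is arbitrary, $g_1(t)\ge e^{-\gamma t-o(t)}$. This completes (ii).

Finally, for $f$ as in (iii) both differences in (3.3) are nonnegative. Also $g_n(t)>0$ for all $n$ and $t>0$, since $Z$ may step $n-1$ times into initially empty sites while no other nearby clock rings. Thus (iii) follows from (1.1), (3.3) and (3.4).

**Remark 3.1:** Two checks are available. First, (3.4) gives $\langle\tau_1\rangle=\rho_++c$, which is the value computed in [8] from the matrix algebra. Second, on the curve $x^2=b/a$ the pair is a system of two random walking shocks [10]. Its separation increases at rate $\theta=1-(p-q)\Delta$ and decreases at rate 1. Then $T$ is the busy period of an M/M/1 queue, whose tail has exponent $(1-\sqrt\theta)^2$. This agrees with (2.2).

## 4. Two identities for the height function

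We describe a configuration $\eta\in\{0,1\}^{\mathbb Z}$ by an integer height function $h$ with $h(y-1)-h(y)=\eta_y$. A $p$-ring and a $q$-ring on the bond $(y,y+1)$ replace $h(y)$, respectively, by
$$\min\{h(y-1),\,h(y+1)+1\}\ge h(y)\quad\text{and}\quad\max\{h(y-1)-1,\,h(y+1)\}\le h(y).$$
Thus $h_t$ is increasing in $h_0$, increasing in the set of $p$-rings and decreasing in the set of $q$-rings. From now on we write $s=(p-q)t$.

Let $w_0(y)=\max\{-y,0\}$ be the step initial condition, and let $w_t$ be its evolution. It takes values in the countable set $\mathcal W$ of height functions equal to $w_0$ for large $|y|$. Note that $w_0$ is the smallest element of $\mathcal W$, and the largest height function vanishing at the origin.

For $w\in\mathcal W$, the sites where $w\neq w_0$ form an interval, which contains the origin unless it is empty. Let $K(w)$ be their number and put $K_t=K(w_t)$. This number increases in unit steps at rate at most 2, so $K_t$ is dominated by a Poisson variable of mean $2t$.

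The first identity expresses the height for general initial data through $w_t$. Define
$$\psi(j)=\begin{cases}1-x^j,&j\ge1,\\0,&j\le0,\end{cases}\qquad\qquad\Phi(j)=\prod_{i\ge j}\psi(i),$$
so that $\Phi$ increases from 0 to 1. Fix integers $y$ and $m$, a function $w\in\mathcal W$, and a height function $h$ with infinitely many holes to the right. Put
$$G(z)=h(z)+w(y-z),\qquad\Gamma=\min_zG(z),\qquad\Pi_m(h,w)=\prod_{z:\;G(z+1)=G(z)+1}\psi\big(G(z)-m\big).$$
The path $G$ has steps $0$ and $\pm1$. It is nonincreasing far to the left, and far to the right it is nondecreasing and tends to infinity. The identity is
$$\mathbb E\,\Phi\big(h_t(y)-m\big)=\mathbb E\,\Pi_m(h_0,w_t),\tag{4.1}$$
where on the right $w_t$ is independent of $h_0$.

This is a form of the $q$-Krawtchouk self-duality of the ASEP [14]. The product over up-steps, and its use to pass from general to step initial data, appear in [11]. Appendix A verifies the version needed here.

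There is always an up-step from the level $\Gamma$, and there are at most $K(w)+2$ up-steps from any one level. Hence
$$\Pi_m=0\quad\text{if }\Gamma\le m,\qquad\qquad\Pi_m\ge1-\frac{K(w)+2}{1-x}\,x^{\Gamma-m}\quad\text{if }\Gamma>m.\tag{4.2}$$

For the second identity, let $\mathbb P_{\alpha,\beta}$ refer to independent initial occupation numbers of density $\alpha$ on the sites $i\le0$ and $\beta$ on the sites $i\ge1$, with $h_0(0)=0$. For $0<\alpha,\beta<1$ put $u=\beta/\alpha$ and $v=(1-\alpha)/(1-\beta)$. Then
$$\mathbb P_{\beta,\alpha}\big(h_t(y)=m\big)=(uv)^m\,v^y\,e^{(\alpha-\beta)s}\;\mathbb P_{\alpha,\beta}\big(h_t(y)=m\big).\tag{4.3}$$
This follows from time reversal; see Appendix A. Summing over $m$ gives
$$\mathbb E_{\alpha,\beta}\,(uv)^{h_t(y)}=v^{-y}e^{-(\alpha-\beta)s}.\tag{4.4}$$
Equation (4.4) is the analogue of an identity of Rains [15] and of Emrah, Janjigian and Seppäläinen [16]. Landon and Sosoe [17] proved it for the stochastic six vertex model and noted its ASEP form.

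## 5. Upper bound on the lifetime of the pair

We first choose two auxiliary pairs of densities. Put $\sigma_1=\sigma$ and $\sigma_2=b/(a\sigma)$, so that $0<\sigma_2\le\sigma_1<1$. For $k=1,2$ let
$$P_k=1-\rho_++\rho_+\sigma_k,\qquad Q_k=\rho_-+(1-\rho_-)\sigma_k .$$
Both numbers lie in $(\sigma_k,1)$. Direct multiplication gives
$$P_kQ_k=\sigma_k\theta,\qquad1-\theta=a(1-\sigma_1)(1-\sigma_2),\qquad Q_2=\frac{\rho_-P_1}{\rho_+\sigma_1}.$$
Set $u_k=Q_k/\sqrt\theta$ and $v_k=P_k/\sqrt\theta$. These are less than 1, because $\sigma_kQ_k<P_k$ and $\sigma_kP_k<Q_k$, and they satisfy
$$u_kv_k=\sigma_k,\qquad u_1u_2=\frac{\rho_-}{\rho_+},\qquad v_1v_2=\frac{1-\rho_+}{1-\rho_-}.\tag{5.1}$$
The densities with $\beta_k/\alpha_k=u_k$ and $(1-\alpha_k)/(1-\beta_k)=v_k$ are
$$\alpha_k=\frac{1-v_k}{1-\sigma_k}=\frac1{\sqrt\theta}\Big[\rho_+-\frac{1-\sqrt\theta}{1-\sigma_k}\Big],\qquad1-\beta_k=\frac{1-u_k}{1-\sigma_k}=\frac1{\sqrt\theta}\Big[1-\rho_--\frac{1-\sqrt\theta}{1-\sigma_k}\Big].$$
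From these formulas and the inequalities $v_k>P_k$, $u_k>Q_k$ we read off
$$\rho_-<\beta_2\le\beta_1<\alpha_1\le\alpha_2<\rho_+,\qquad1-\alpha_1-\beta_1=1-\alpha_2-\beta_2=:\xi_0.\tag{5.2}$$
Since $\sum_k(1-\sigma_k)^{-1}=1+\Delta/(1-\theta)$, they also give
$$(\alpha_1-\beta_1)+(\alpha_2-\beta_2)-\Delta=\frac{2\Delta}{1+\sqrt\theta}-\Delta=\frac\gamma{p-q}.\tag{5.3}$$

Next we derive two moment bounds. Since $w_0$ dominates every height function vanishing at the origin, (4.4) gives
$$\mathbb E\,\sigma^{w_t(y)}\le\mathbb E_{\alpha_1,\beta_1}\sigma_1^{h_t(y)}=v_1^{-y}e^{-(\alpha_1-\beta_1)s}.\tag{5.4}$$
By (5.2), the heights under $\mathbb P_{\rho_+,\rho_-}$ stochastically dominate those under $\mathbb P_{\alpha_2,\beta_2}$. We apply (4.3) with $(\alpha,\beta)=(\rho_+,\rho_-)$, then this domination, and then (4.4):
$$\mathbb E_{\rho_-,\rho_+}\sigma^{-h_t(y)}=(v_1v_2)^ye^{\Delta s}\,\mathbb E_{\rho_+,\rho_-}\sigma_2^{h_t(y)}\le v_1^{\,y}\,e^{(\Delta-\alpha_2+\beta_2)s}.\tag{5.5}$$
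By (5.3), the product of the right sides of (5.4) and (5.5) is $e^{-\gamma t}$ for every $y$. It remains to bound $\mathbb P(T>t)$ by this product. We may assume $t\ge1$.

Let $h$ and $h'$ be the heights obtained by writing $10$ and $01$ at the positions of the pair, with $h_0(0)=0$ and $h_0'(0)=1$. Then $h'_t-h_t$ is the indicator of $[Y_t,Z_t)$ for $t<T$, and it vanishes afterwards. The particle $Y$ jumps at rate at most 2, so for a suitable constant $M$,
$$\mathbb P(T>t)\le e^{-\gamma t}+\sum_{|y|\le Mt}\mathbb E\big[h_t'(y)-h_t(y)\big].\tag{5.6}$$
The increments of $\Phi$ sum to 1. Hence, by (4.1),
$$\mathbb E\big[h_t'(y)-h_t(y)\big]=\sum_m\mathbb E\big[\Pi_m(h_0',w_t)-\Pi_m(h_0,w_t)\big].$$

Let $G$ and $\Gamma$ refer to $(h_0,w_t)$. Passing to $h_0'$ raises $G(0)=w_t(y)$ by one. This can increase $\Pi_m$ only when the two steps adjacent to the origin change from $(-1,+1)$ to $(0,0)$. In that case the increase is
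$$\Pi_m(h_0',w_t)\,\big[1-\psi(w_t(y)-m)\big].$$
By (4.2) it vanishes unless $m\le\Gamma$, and then it is at most $x^{w_t(y)-m}$, with $0^0=1$. Summing over $m$ and using $x\le\sigma$, we get
$$\mathbb E\big[h_t'(y)-h_t(y)\big]\le\frac1{1-x}\,\mathbb E\,\sigma^{w_t(y)-\Gamma}.$$
Here the law of $h_0$ is $\mathbb P_{\rho_-,\rho_+}$ conditioned on an event of probability $b$. We drop the conditioning at the cost of a factor $1/b$.

We now use the Harris inequality for Poisson processes [18, Theorem 20.4]. It states that two square integrable functions are positively correlated if both are increasing in the $p$-rings and decreasing in the $q$-rings. For fixed $h_0$ this applies to $-\sigma^{w_t(y)}$ and $\sigma^{-\Gamma}$. They are square integrable because $w_t(y)\geq 0$ and $\Gamma\le w_t(y)\le|y|+K_t$. Thus
$$\mathbb E\big[h_t'(y)-h_t(y)\big]\le C\;\mathbb E\,\sigma^{w_t(y)}\;\mathbb E\,\sigma^{-\Gamma}.\tag{5.7}$$

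Finally we compare $\Gamma$ with $h_t(y)$. By the Poisson bound on $K_t$, there is a constant $M'$ such that
$$\mathbb E[\sigma^{-\Gamma};\,K_t>M't]\le e^{-\gamma t}\qquad\text{for }|y|\le Mt.$$
Let $\ell$ be the least positive integer with $(M't+2)\sigma^\ell\le(1-x)/2$, so that $\sigma^{-\ell}\le Ct$. By (4.2) and (4.1),
$$\mathbb P(\Gamma\ge m+\ell,\ K_t\le M't)\le2\,\mathbb E\,\Pi_m(h_0,w_t)\le2\,\mathbb P_{\rho_-,\rho_+}\big(h_t(y)\ge m\big).$$
Multiplying by $(1-\sigma)\sigma^{-m}$ and summing over $m$, we obtain
$$\mathbb E\,\sigma^{-\Gamma}\le Ct\;\mathbb E_{\rho_-,\rho_+}\sigma^{-h_t(y)}+e^{-\gamma t}.$$
Together with (5.4), (5.5) and $\sigma^{w_t(y)}\le1$, this bounds (5.7) by $Cte^{-\gamma t}$. The first half of (3.1) now follows from (5.6).

## 6. Lower bound on the lifetime of the pair

To obtain the matching bound we exhibit profiles of $w_t$ and $h_0$ which produce the rate $\gamma$.

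We use the law of large numbers for the step initial condition [2, 3]: in probability, $\sup_z|w_t(z)/s-R(z/s)|\to0$, where
$$R(\xi)=(1-\xi)^2/4\quad\text{for }|\xi|\le1,\qquad R(\xi)=\max\{-\xi,0\}\quad\text{otherwise}.$$
We also use the standard count of lattice paths, which follows from Stirling's formula on short blocks. The number of height functions close to a profile of density $\rho(\xi)$ grows as $\exp\big(s\int H(\rho(\xi))\,d\xi\big)$, with $H(\rho)=-\rho\log\rho-(1-\rho)\log(1-\rho)$. A primitive of $2H$ is
$$\varphi(\rho)=\rho-\rho^2\log\rho+(1-\rho)^2\log(1-\rho),$$
so the entropy of $R$ is $\varphi(1)-\varphi(0)=1$.

For $k=1,2$, define $R_k$ by replacing $R$ on $[1-2\alpha_k,\,1-2\beta_k]$ with its tangents at the two endpoints. These have slopes $-\alpha_k$ and $-\beta_k$, and they meet at the point $(\xi_0,\alpha_k\beta_k)$. By (5.2) and convexity, $R_2\le R_1\le R$. The entropy of $R_k$ is $1-J_k$, where
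$$\begin{aligned}J_k&=\varphi(\alpha_k)-\varphi(\beta_k)-(\alpha_k-\beta_k)\big(H(\alpha_k)+H(\beta_k)\big)\\&=\alpha_k-\beta_k+\alpha_k\beta_k\log\sigma_k+\xi_0\log v_k.\end{aligned}\tag{6.1}$$

For $\varepsilon>0$ let $\mathcal B$ be the event that $|w_t(z)-sR_1(z/s)|\le\varepsilon s$ for all $z$, and that $w_t(z)=w_0(z)$ for $|z|\ge s$. We claim that
$$\mathbb P(\mathcal B)\ge e^{-J_1s-o(s)}.\tag{6.2}$$
The constant $J_1$ is the Jensen–Varadhan cost of an antishock, and the use of time reversal for such bounds goes back to their work [19]. The corresponding one-point large deviation principle at the origin is proved in [20]. Here is a direct proof of (6.2).

Every $w\in\mathcal W$ has exactly one more pair $10$ than pairs $01$. Its total jump rate therefore exceeds by $p-q$ the total rate in the process with $p$ and $q$ interchanged, which we mark with a star. Reversing each trajectory gives
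$$\mathbb P(w_t=w)=e^{-s}\,\mathbb P^*(\text{starting from }w,\text{ the state at time }t\text{ is }w_0).$$
Since $w_0$ is the smallest element of $\mathcal W$ and the dynamics is monotone, $\mathbb P(w_t=w)$ is a decreasing function of $w$.

With probability at least $1/2$, $K_t\le3t$ and $w_t$ lies within $o(s)$ of $sR(\cdot/s)$. There are at most $e^{s+o(s)}$ such functions, so one of them, $w^*$, has probability at least $e^{-s-o(s)}$.

Put $s'=(1-\delta)s$ with $\delta$ small. Consider the $w$ which equal $w_0$ for $|z|\ge s'$ and lie within $\delta^2s/8$ of $s'R_1(\cdot/s')$. For $|z|\le s'$,
$$sR(z/s)-s'R(z/s')=\frac{s-s'}4\Big(1-\frac{z^2}{ss'}\Big)\ge\frac{\delta^2s}4 .$$
So for large $t$ all these $w$ lie below $w^*$, and each has probability at least $e^{-s-o(s)}$. Their number is at least $e^{(1-J_1)s'-o(s)}$, and they belong to $\mathcal B$ if $\delta$ is small. Letting $\delta\to0$ proves (6.2).

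We turn to the initial profile. Put $\xi_\pm=\xi_0-1+2\rho_\pm$ and
$$F(\xi)=\alpha_2\beta_2-R_2(\xi_0-\xi),\qquad\xi_-\le\xi\le\xi_+ .$$
Outside this interval continue $F$ along its tangents, which have slopes $-\rho_\pm$. Then $F(0)=0$. The slope of $F$ is $-\alpha_2$ just to the right of the origin and $-\beta_2$ just to the left, in each case over a length $\alpha_2-\beta_2$. By convexity of $R_2$,
$$F(\xi)+R_1(\xi_0-\xi)\ge\alpha_2\beta_2\qquad\text{for all }\xi.\tag{6.3}$$

Let $\mathcal A$ be the event that $|h_0(z)-sF(z/s)|\le\varepsilon s$ for $|z|\le3s$. By the same path count, $\mathbb P_{\rho_-,\rho_+}(\mathcal A)\ge e^{-Is-o(s)}$, where $-I$ is the entropy of $F$ on $[\xi_-,\xi_+]$ plus its log-likelihood there. The entropy is $\varphi(\rho_+)-\varphi(\rho_-)-J_2$. The log-likelihood is found from the amounts of particles and holes:

| Interval | Particles | Holes |
|---|---|---|
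| $[0,\xi_+]$ | $\rho_+^2-\alpha_2\beta_2$ | $\xi_0+\alpha_2\beta_2-(1-\rho_+)^2$ |
| $[\xi_-,0]$ | $\alpha_2\beta_2-\rho_-^2$ | $(1-\rho_-)^2-\xi_0-\alpha_2\beta_2$ |

Using (5.1) we get
$$I=J_2-\Delta-\alpha_2\beta_2\log(\sigma_1\sigma_2)-\xi_0\log(v_1v_2).$$
Put $d=\alpha_1\beta_1-\alpha_2\beta_2$. By (5.2), $d\ge0$, and $d=0$ in Case II, where $\sigma_1=\sigma_2$. Equations (6.1) and (5.3) now yield
$$e^{-(I+J_1)s}\,\sigma^{ds}=e^{-\gamma t}.\tag{6.4}$$

We next insert a perturbation at the origin. Fix $0<\delta<\alpha_1-\beta_1$, put $\lambda=\min\{\alpha_1,1-\beta_1\}$, and choose $\varepsilon$ so small that
$$5\varepsilon<\lambda\delta,\qquad u_1^{\,\delta}<\sigma^\varepsilon.\tag{6.5}$$
Set
$$L=\lfloor\delta s\rfloor,\qquad y=\lfloor\xi_0s\rfloor,\qquad m=\lceil(\alpha_2\beta_2+\varepsilon)s\rceil+1.$$
In the configuration of $h_0$, overwrite the sites $-L+1,\dots,L$ with $1^L0^L$ or with $0^L1^L$. Call the resulting heights $h^\vee$ and $h^\wedge$, normalized so that $h^\vee(0)=0$ and $h^\wedge(z)=h^\vee(z)$ for $|z|\ge L$. Let $G^\vee$ and $G^\wedge$ be the paths which they form with $w_t$.

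Let $W^\vee$ and $W^\wedge$ be the parts of $\Pi_m$ coming from the steps inside $[-L,L]$. The remaining factor is common to both, and it lies between $\Pi_m(h^\wedge,w_t)$ and 1. Therefore
$$\Pi_m(h^\wedge,w_t)-\Pi_m(h^\vee,w_t)\ge\Pi_m(h^\wedge,w_t)\,(1-W^\vee)-(1-W^\wedge).\tag{6.6}$$
We fix $h_0\in\mathcal A$ and estimate the expectations of the two terms on the right, uniformly in $h_0$.

The first term is nonnegative, and we bound it below on $\mathcal B$. Everywhere on the lattice,
$$h^\wedge-h_0\ge\min\{-h_0(L),\,L-h_0(-L)\}\ge\lambda L-\varepsilon s.$$
On $\mathcal B$ the minimum of $G^\wedge$ is attained in $|z|\le3s$. So (6.3) and (6.5) give
$$\min G^\wedge\ge\alpha_2\beta_2s+\lambda L-3\varepsilon s-1\ge m+\varepsilon s-O(1).$$
Since $K_t\le2s+1$ on $\mathcal B$, (4.2) shows that $\Pi_m(h^\wedge,w_t)\ge1/2$ for large $t$.

On $[0,L]$ the path $G^\vee$ is nondecreasing and starts at $w_t(y)\le m+ds$. It rises there by
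$$w_t(y-L)-w_t(y)\ge\alpha_1L-2\varepsilon s-2>0,$$
so it has an up-step from the level $w_t(y)$. Hence
$$1-W^\vee\ge1-\psi(w_t(y)-m)\ge\sigma^{ds}.$$
The last inequality is trivial if $w_t(y)\le m$. Otherwise $d>0$, so we are in Case I and $x=\sigma$. By (6.2), the first term in (6.6) has expectation at least $\sigma^{ds}e^{-J_1s-o(s)}$.

For the second term, note that $G^\wedge$ is nondecreasing on $[-L,0]$ and nonincreasing on $[0,L]$. Its up-steps in the window thus start from distinct levels, none below $G^\wedge(-L)=L+w_t(y+L)$. Also $1-\Phi(j)\le\sigma^j/(1-\sigma)$ for every integer $j$. By (5.4), (5.1) and (6.1),
$$\mathbb E(1-W^\wedge)\le C\sigma^{L-m}\,\mathbb E\,\sigma^{w_t(y+L)}\le C\,\big(u_1^{\,\delta}\sigma^{-\varepsilon}\big)^s\,\sigma^{ds}e^{-J_1s}.$$
By (6.5) this is exponentially smaller than the first term.

Now run $h^\wedge$ and $h^\vee$ with the same clocks. Since $0\le\Phi\le1$, (4.1) and (6.6) show that for $h_0\in\mathcal A$,
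$$\mathbb P(h_t^\wedge\ne h_t^\vee\mid h_0)\ge\mathbb E\big[\Phi(h_t^\wedge(y)-m)-\Phi(h_t^\vee(y)-m)\,\big|\,h_0\big]\ge\sigma^{ds}e^{-J_1s-o(s)}.$$
Averaging over $h_0$ under $\mathbb P_{\rho_-,\rho_+}$ and using (6.4), we get $\mathbb P(h_t^\wedge\ne h_t^\vee)\ge e^{-\gamma t-o(t)}$.

On the other hand, $L^2$ exchanges of neighbours transform $1^L0^L$ into $0^L1^L$. So by (3.6) the same probability is at most $L^2\Lambda^{2L}\,\mathbb P(T>t)$. Thus
$$\liminf_{t\to\infty}\frac1t\log\mathbb P(T>t)\ge-\gamma-2\delta(p-q)\log\Lambda .$$
Letting $\delta\to0$ gives the second half of (3.1) and completes the proof of the theorem.

## 7. Concluding remarks

We have shown that the matrix product measure of [8] attracts all local modifications of the Bernoulli shock in total variation, and we have found the exact exponent of this convergence. The exponent depends only on the width $1/\kappa$ and on the difference $(p-q)\Delta$ between a characteristic speed and the speed of the shock. The static transition at $x=\sqrt{b/a}$ is therefore also a dynamical one.

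Formula (2.2) has a simple reading. Consider a random walk on the positive integers with drift $-(p-q)\Delta$, whose rates up and down have ratio $\theta$. The tail of its absorption time at 0 has exponent exactly $\gamma$. By Remark 3.1 the separation of the pair is such a walk when $x^2=b/a$. The theorem shows that the exponent keeps this form for all other parameters, although our proof uses no such description.

Several questions remain. We have not determined the power of $t$ multiplying $e^{-\gamma t}$, and the power in (2.3) is presumably not optimal. For $x\ne x^*$ we expect the same exponent for time correlations in the stationary state $\mu$, but we have not proved this. Finally, the monotonicity of $\langle\tau_n\rangle$ in $n$, also observed numerically in [8], is not settled here. By (3.4) it amounts to the statement that the mean time $\int_0^\infty g_n(t)\,dt$ which the pair spends at distance $n$ decreases with $n$.

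## Appendix A. Verification of the two identities

We begin with (4.1). For fixed $w$ and large $N$, $\Pi_m(h,w)$ is the product over the up-steps in $[-N,N]$, multiplied by $\Phi(G(N)-m)$. It is therefore a bounded function of finitely many values of $h$. We show that the ASEP generator gives the same result whether it acts on $h$ or on $w$.

The value $G(z)$ is changed only by a jump of $h$ across the bond $(z,z+1)$ or a jump of $w$ across the bond $(y-z,y-z+1)$. Consider the pairs of occupation numbers on these two bonds. There are three possibilities.

1. One of the pairs is $00$ or $11$. A jump in the other pair then interchanges a flat step of $G$ with a neighbouring non-flat step. The starting levels of the up-steps do not change, and both contributions vanish.

2. Both pairs are $10$, or both are $01$. The two jumps then have the same rate and the same effect on $G$.

3. One pair is $10$ and the other is $01$. Then $G$ is constant on $z-1,z,z+1$, say equal to $m+j$. One jump raises $G(z)$ at rate $p$ and contributes $-p(1-\psi(j))\Pi_m$. The other lowers it at rate $q$ and contributes $-q(1-\psi(j-1))\Pi_m$. For $j\ge1$ these are equal because $px^j=qx^{j-1}$. For $j\le0$ both vanish by (4.2).

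It follows that $U(t,w)=\mathbb E\,\Pi_m(h_t,w)$ is a bounded solution of the backward equation of the chain $w_t$ on $\mathcal W$. This chain does not explode, so the bounded solution is unique, and $U(t,w_0)=\mathbb E\,U(0,w_t)$.

For $w=w_0$, the path $G$ has exactly one up-step from each level $h(y),h(y)+1,\dots$ and no others. Thus $\Pi_m(h,w_0)=\Phi(h(y)-m)$, which gives (4.1).

To verify (4.3), restrict the system to the sites $-N,\dots,N$, with $N>|y|+1$. Let the leftmost site be filled at rate $p\alpha$ and emptied at rate $q(1-\alpha)$. Let the rightmost site be emptied at rate $p(1-\beta)$ and filled at rate $q\beta$. A star again denotes the process with $p$ and $q$ interchanged. In any configuration $\eta$, the total jump rate minus the starred total rate is
$$(p-q)\big[(\eta_{-N}-\eta_N)+(\alpha-\eta_{-N})+(\eta_N-\beta)\big]=(p-q)(\alpha-\beta).$$

Consider a trajectory from $\eta$ to $\eta'$ in time $t$. Let $n_-$ be the net number of particles entering on the left, $n_+$ the net number leaving on the right, and $n_y$ the net number crossing $(y,y+1)$. Put $z_\rho=\rho/(1-\rho)$, so that $z_\beta/z_\alpha=uv$. Comparing the rates jump by jump, we find
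$$\frac{\text{starred weight of the reversed trajectory}}{\text{weight of the trajectory}}=z_\alpha^{-n_-}\,z_\beta^{\,n_+}\,e^{(\alpha-\beta)s}.$$

Let $\pi_y$ be the product measure with density $\alpha$ on the sites $i\le y$ and $\beta$ on the others. Counting particles gives
$$\frac{\pi_y(\eta')}{\pi_y(\eta)}=z_\alpha^{\,n_-}z_\beta^{-n_+}(uv)^{n_y},\qquad\frac{\pi_y(\eta)}{\pi_0(\eta)}=(uv)^{h_0(y)}v^y .$$
Since $h_t(y)=h_0(y)+n_y$, the product of these three ratios is $(uv)^{h_t(y)}v^ye^{(\alpha-\beta)s}$.

Now reflect the starred process by $i\mapsto y+1-i$. It becomes an ASEP with the original bulk rates, and $\pi_y$ becomes the initial law of $\mathbb P_{\beta,\alpha}$. The reversed and reflected trajectory has height function
$$\tilde h_r(z)=h_t(y)-h_{t-r}(y-z),$$
for which $\tilde h_0(0)=0$ and $\tilde h_t(y)=h_t(y)$. Summing over the trajectories with $h_t(y)=m$ gives (4.3) for the finite systems. The probability that the boundaries influence $h_t(y)$ tends to zero as $N\to\infty$, and (4.3) follows.

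## Appendix B. Absolute continuity of the matrix product measure

In [8] the $\mu$-probability of a finite pattern is the matrix element of the corresponding product of matrices $D$, $E$ and $A$, which stand for 1, 0 and 2. The algebra which determines these probabilities is invariant under reflection combined with the exchange of particles and holes, when $(\rho_-,\rho_+)$ is replaced by $(1-\rho_+,1-\rho_-)$. We may therefore assume that $\rho_-+\rho_+\le1$.

We use the representation in Section 5 of [8]. The matrices are indexed by $\mathbb Z$, both boundary vectors have all entries equal to 1, and $\sum_{i,j}|A_{ij}|<\infty$. Put $r_i=x^i/(1+x^i)$, taking the limit when $x=0$. The matrices $D$ and $E$ are tridiagonal, with entries
$$\begin{aligned}D_{i,i+1}&=a(1-r_{i+1}),&D_{i,i-1}&=b\,r_i,&D_{ii}&=\rho_-\rho_++\sqrt{ab}\,(r_i-r_{i+1}),\\E_{i,i+1}&=a\,r_{i+1},&E_{i,i-1}&=b(1-r_i),&E_{ii}&=(1-\rho_-)(1-\rho_+)-\sqrt{ab}\,(r_i-r_{i+1}).\end{aligned}$$
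Our assumption is equivalent to $\sqrt{ab}\le(1-\rho_-)(1-\rho_+)$, so all these entries are nonnegative. Moreover $D+E$ is the transition matrix of a random walk with drift $a-b>0$.

Start this walk at $j$. Let it move from $i$ to $k$ and emit a 1 with probability $D_{ik}$, or move there and emit a 0 with probability $E_{ik}$. Call the law of the emitted sequence $m_j^+$. Define $m_i^-$ in the same way from the transposed matrices, with the sequence read leftwards from the origin. Then
$$\mu=\sum_{i,j}A_{ij}\;m_i^-\otimes m_j^+,\tag{B.1}$$
and the series converges in total variation.

If every $r_i$ is replaced by 0, the law of the walk is unchanged, and the emitted symbols become independent with density $\rho_-\rho_++a=\rho_+$. Couple the two emitted sequences along the same walk. At a step from $i$ they differ with probability at most $Cr_{i-1}$. The walk tends to $+\infty$ at linear speed and $r_i$ decays exponentially, so almost surely the sequences differ in only finitely many places.

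The set of all finite modifications of the elements of a Bernoulli null set is again null. Hence $m_j^+$ is absolutely continuous with respect to the Bernoulli measure of density $\rho_+$.

The transposed walk tends to $-\infty$, where $r_i\to1$ exponentially. The same argument applies to $m_i^-$, with density $\rho_-\rho_++b=\rho_-$. By (B.1), $\mu$ is absolutely continuous with respect to $\nu$.
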